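# Model structures on pro-categories without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fausk and Isaksen proved that a *proper* filtered model structure on a category $\mathcal C$ induces a model structure on pro-$\mathcal C$. We remove right properness, and we show that left properness can be replaced by a solution set condition. The resulting model structure equals theirs in the proper case. The same theorem gives a model structure on the pro-category of every small weak fibration category, without the admissibility hypothesis of Barnea and Schlank. It also applies to the pro- and ind-categories of every combinatorial model category. The weak equivalences are the two-out-of-three closure of the essentially levelwise ones. We show that taking this closure is necessary, which settles a question left open by Barnea, Harpaz and Horel.

## 1. Introduction

Model categories are complete and cocomplete. As in [FI], factorizations need not be functorial.

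A *square* $f\to g$ is a morphism in the arrow category, and a *lift* is a diagonal filler. We write $\operatorname{llp}$ and $\operatorname{rlp}$ for classes defined by lifting properties, and $R'\circ R$ for the class of composites $r'r$. For a class $R$ of maps in $\mathcal C$, the class $\operatorname{Lw}(R)$ consists of the maps in pro-$\mathcal C$ that are isomorphic to levelwise $R$-maps.

### Previous results

Edwards and Hastings [EH] constructed the strict model structure on pro-$\mathcal C$ for model categories satisfying their Condition N. Isaksen [I2] constructed it for proper model categories. Fausk and Isaksen [FI, Thm. 5.15] extended Isaksen's theorem to proper filtered model structures $(C_a,W_a,F_a)_{a\in A}$. Their weak equivalences are $\bigcap_a\operatorname{Lw}(W_a)$.

Barnea and Schlank [BS1, BS2] treated weak fibration categories, under a size hypothesis and the assumption of *pro-admissibility*: $\operatorname{Lw}(W)$ satisfies two-out-of-three. Sufficient conditions for admissibility are given in [BS2, B].

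Barnea, Harpaz and Horel [BHH] showed that Condition N implies admissibility, and that the model structures induced by weak fibration categories present $\operatorname{Pro}(\mathcal C_\infty)$. They state in §4 that they know no weak fibration category for which admissibility fails. They also know no induced model structure whose weak equivalences differ from $\operatorname{Lw}(W)$.

Blom and Moerdijk [BM] avoid admissibility in a different setting. They work with small simplicial categories equipped with test objects, and all objects in their model structures are cofibrant.

### New results

We use axioms that cover both filtered model structures and small weak fibration categories. A class $R$ of arrows *has solution sets* if, for each arrow $f$, there is a set of squares $f\to r$ with $r\in R$ through which every square from $f$ to a member of $R$ factors.

**Definition.** A *filtered fibration category* is a category $\mathcal C$ with finite limits, either essentially small or cocomplete, with the following data. There are classes of maps $T\subseteq F$ that contain the isomorphisms and are closed under composition and base change. There is also a nonempty family of classes $(W_a)_{a\in A}$. We require:

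- **(A1)** $T\subseteq W_a$ for all $a$. For every $a$ there is $b$ such that, if two of $f,g,gf$ are in $W_b$, the third is in $W_a$. We then say that $b$ *refines* $a$.
- **(A2)** For every $a$, every map belongs to $F\circ W_a$.
- **(A3)** For every $p\in F$ there is $a$ such that every square $w\to p$ with $w\in W_a$ factors through an arrow of $T$.
- **(A4)** $F$ and $T$ have solution sets.

Call $B\in\mathcal C$ *$F$-fibrant* if $B\to *$ is in $F$. Let $F_0$ be the class of maps in $F$ with $F$-fibrant codomain. In pro-$\mathcal C$, put

$$\mathbf C=\operatorname{llp}(T),\quad \mathbf T=\operatorname{rlp}(\mathbf C),\quad \mathbf J=\operatorname{llp}(F),\quad \mathbf F=\operatorname{rlp}(\mathbf J),\quad \mathbf L=\bigcap_a\operatorname{Lw}(W_a).$$

The triple $(\mathbf C,\mathbf L,\mathbf F)$ is the one used in [I2, FI, BS1]. Let $\mathbf W$ be the smallest class that contains $\mathbf L$ and satisfies two-out-of-three, and put

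$$\mathbf J'=\operatorname{llp}(F_0\cup T),\qquad \mathbf F'=\operatorname{rlp}(\mathbf J'),\qquad \mathbf C'=\operatorname{llp}(\mathbf F'\cap\mathbf W).$$

A tower of arrows $(p_n:E_n\to B_n)_{n\ge0}$ in $\mathcal C$ is *alternating* if there is a level map of towers $q:U\to E$ with $q_n\in T$ for even $n$ and $p_nq_n\in T$ for odd $n$. Consider three conditions.

- **(LP)** For every $a$, every map factors as $ti$, where $t\in T$ and the cobase changes of $T$-maps along $i$ exist and lie in $W_a$.
- **(RP)** Each $W_a$ is stable under base change along maps in $F$.
- **(S)** For every tower of arrows $f$, there is a set of level maps from $f$ to alternating towers through which every level map from $f$ to an alternating tower factors.

The first two are forms of left and right properness. The third is a size condition, and it is automatic when $\mathcal C$ is essentially small.

**Theorem A.** *Let $\mathcal C$ be a filtered fibration category satisfying either (LP) or (S). Then pro-$\mathcal C$ is a model category with cofibrations $\mathbf C'$, weak equivalences $\mathbf W$ and fibrations $\mathbf F'$. Its trivial cofibrations are $\mathbf J'$. Moreover:*

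1. *$\mathbf C'$ and $\mathbf C$ give the same cofibrant objects and the same cofibrations between them. Likewise, $\mathbf F'$ and $\mathbf F$ give the same fibrant objects and the same fibrations between them.*
2. *(LP) implies $\mathbf C'=\mathbf C$, and (RP) implies $\mathbf F'=\mathbf F$.*
3. *If $\mathbf C$ and $\mathbf F$ are the cofibrations and fibrations of some model structure, then it is this one.*

To apply the theorem, call a family of weak factorization systems $(C_a,T_a)$ on a complete and cocomplete category $\mathcal C$ *tame* if one of the following holds:

- (i) Each $T_a$ equals $\operatorname{rlp}(I_a)$ for a set $I_a$ whose domains and codomains are small relative to $C_a$.
- (ii) $\mathcal C$ is locally presentable, and each system has an accessible functorial factorization.
- (iii) The opposite systems on $\mathcal C^{op}$ satisfy (ii).

**Corollary B.** *Theorem A applies in each of the following cases.*

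1. *$\mathcal C$ has a filtered model structure in the sense of [FI], and either its left properness axiom [FI, 4.9] holds or the family $(C_a,\operatorname{rlp}C_a)$ is tame. If the filtered structure is simplicial, so is the resulting model structure. If it is proper, the result is the model structure of [FI, Thm. 5.15].*
2. *$\mathcal C$ is a model category that is left proper, or whose system (cofibrations, trivial fibrations) is tame. This includes all combinatorial model categories and their opposites. The resulting model category presents $\operatorname{Pro}(\mathcal C_\infty)$.*
3. *$\mathcal C$ is any essentially small weak fibration category.*

For instance, the homological example [FI, Ex. 7.5] assumes (RP), and that assumption can now be deleted. It already fails for integral homology: pull back $*\to X$ along the path fibration, where $X$ is acyclic and not simply connected.

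The changes to the definitions cannot be avoided.

**Theorem C.**

1. *There is a left proper model category for which $\mathbf L$ fails two-out-of-three, and for which no model structure has cofibrations $\mathbf C$ and fibrations $\mathbf F$. Two-out-of-three for $\mathbf L$ also fails for a right proper model category and for a small weak fibration category.*
2. *There is a model category for which $\mathbf C$ and $\mathbf F$ do define a model structure, but its weak equivalences strictly contain $\mathbf L$.*

I do not know whether Theorem A holds for large categories that satisfy neither (LP) nor (S).

**Sources of ideas.** Lemmas 3.1 and 6.1 are variants of arguments in [I2, §3] and [BS2, Prop. 3.7]. Section 4 adapts Quillen's homotopy arguments [Ho, §1.2]; compare [B, §3]. Passing from $\mathbf J$ to $\mathbf J'$ follows the idea of Henry's saturation of weak model categories [He]. His construction assumes local presentability, which is not available here. The main new step is the factorization by alternating towers in Section 6.

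## 2. Factorizations in pro-categories

In Sections 2–6, $\mathcal C$ is a filtered fibration category and $\mathcal M=$ pro-$\mathcal C$. We use the following standard facts [AM, Appendix], [I1, Prop. 11.1].

The category $\mathcal M$ is complete and cocomplete. (For essentially small $\mathcal C$, its opposite is locally finitely presentable.) It contains $\mathcal C$ as a full subcategory closed under finite limits. Every arrow of $\mathcal M$ is the limit of a directed inverse system of arrows of $\mathcal C$. For an arrow $h$ of $\mathcal C$, the functor of squares into $h$ takes cofiltered limits to colimits.

**Lemma 2.1.** *Let $R,R'$ be classes of arrows of $\mathcal C$.*

1. *A map $f$ is in $\operatorname{Lw}(R)$ if and only if every square from $f$ to an arrow of $\mathcal C$ factors through an arrow of $R$.*
2. *$\operatorname{Lw}(R)$ is closed under retracts and cofiltered limits.*
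3. *If $R$ is closed under base change, so is $\operatorname{Lw}(R)$, and $\operatorname{Lw}(R')\circ\operatorname{Lw}(R)\subseteq\operatorname{Lw}(R'\circ R)$.*

*Proof.* (1) Necessity follows from the facts above. Conversely, write $f=\lim f_s$ and choose factorizations $f\to r_s\to f_s$ with $r_s\in R$. The category of squares from $f$ to arrows of $\mathcal C$ is cofiltered, and the limit of their targets is $f$. Each of its objects receives a map from one of the objects $f\to r_s$. These therefore span a small, cofiltered, coinitial full subcategory. So $f\in\operatorname{Lw}(R)$.

(2) This follows from (1).

(3) Let $f:X\to Y$ be the limit of maps $X_s\to Y_s$ in $R$. Its base change to $Y'=\lim Y'_t$ is the limit of the maps $Y'\times_{Y_s}X_s\to Y'$. Each of these is the limit, over large $t$, of the $R$-maps $Y'_t\times_{Y_s}X_s\to Y'_t$. Now apply (2).

Next let $g:Z\to X$ be in $\operatorname{Lw}(R)$ and $f:X\to Y$ be in $\operatorname{Lw}(R')$. Take a square $(u,v):fg\to h$, with $h:D\to D'$ in $\mathcal C$. Factor $(u,vf):g\to h$ through an $R$-map $Z_0\to X_0$. Then factor the induced square $f\to(X_0\to D')$ through an $R'$-map $X_1\to Y_1$. The original square factors through the composite $X_1\times_{X_0}Z_0\to X_1\to Y_1$. ∎

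Let $\mathcal N$ be a class of arrows of $\mathcal M$. An *$\mathcal N$-cocell map* is a projection $Z_\lambda\to Z_0$ of a well-ordered inverse system of the following kind. Each $Z_{\alpha+1}\to Z_\alpha$ is a base change of a member of $\mathcal N$, and $Z_\beta=\lim_{\alpha<\beta}Z_\alpha$ at limit ordinals.

The next lemma is a form of Chorny's generalized small object argument [Ch].

**Lemma 2.2.** *Suppose that $\mathcal N$ has solution sets in $\mathcal M$, and that each of its members is the limit of a tower of arrows of $\mathcal C$. Then every map factors as a map in $\operatorname{llp}(\mathcal N)$ followed by an $\mathcal N$-cocell map.*

*Proof.* Let $c_0:X\to Z_0$ be the given map. Given $c_\alpha:X\to Z_\alpha$, choose a solution set of squares $c_\alpha\to n^k$. Let $Z_{\alpha+1}$ be the fibre product over $Z_\alpha$ of the base changes of the $n^k$, and let $c_{\alpha+1}$ be the induced map. Take limits at limit ordinals, and stop at $\omega_1$. Well-ordering the solution sets exhibits $Z_{\omega_1}\to Z_0$ as a cocell map.

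A square $c_{\omega_1}\to n$ with $n\in\mathcal N$ consists of countably many squares into arrows of $\mathcal C$, subject to countably many equations. It therefore factors through some $c_\alpha$ with $\alpha<\omega_1$, and then through some $n^k$. The projection from $Z_{\alpha+1}$ to the domain of $n^k$ supplies a lift. ∎

**Lemma 2.3.** *The pairs $(\mathbf C,\mathbf T)$, $(\mathbf J,\mathbf F)$ and $(\mathbf J',\mathbf F')$ are weak factorization systems, and*
$$\mathbf T\subseteq\mathbf F'\subseteq\mathbf F,\qquad \mathbf T\subseteq\operatorname{Lw}(T),\qquad \mathbf F\subseteq\operatorname{Lw}(F).$$

*Proof.* We first show that $F_0$ has solution sets. By base change, solution sets for $F$ can be chosen to consist of squares that are the identity on codomains. Let $f:X\to Y$ be in $\mathcal C$. Such a solution set for $Y\to *$ gives a set of maps $Y\to B_k$, with $B_k$ $F$-fibrant, through which all maps from $Y$ to $F$-fibrant objects factor. Such solution sets for the composites $X\to B_k$ together give a solution set for $f$ with respect to $F_0$.

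A class with solution sets in $\mathcal C$ also has them in $\mathcal M$: for $f=\lim f_s$, take the union over $s$. So Lemma 2.2 applies to $T$, $F$ and $F_0\cup T$. By the retract argument, each right class consists of retracts of cocell maps. The last two inclusions now follow from Lemma 2.1. The first chain holds by definition. ∎

## 3. Partial two-out-of-three properties

**Lemma 3.1.** *Let $t\in\mathbf T$ and $j\in\mathbf J$. Whenever the composites are defined:*

- (a) *$tf\in\mathbf L$ implies $f\in\mathbf L$;*
- (b) *$fj\in\mathbf L$ implies $f\in\mathbf L$;*
- (c) *$f\in\mathbf L$ implies $ft\in\mathbf L$;*
- (d) *$f\in\mathbf L$ implies $jf\in\mathbf L$.*

*Proof.* Fix $a$, let $b$ refine $a$, and let $h:D\to D'$ be an arrow of $\mathcal C$. We verify the criterion of Lemma 2.1(1) for $W_a$.

(a) A square $f\to h$ gives a square $t\to(D'\to *)$. Factor it through a $T$-map $Z_0\to Y_0$. Factor the resulting square
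$$tf\longrightarrow(D\times_{D'}Z_0\to Y_0)$$
through a $W_b$-map $U\to V$. The projection $V\times_{Y_0}Z_0\to V$ lies in $T\subseteq W_b$, so $U\to V\times_{Y_0}Z_0$ lies in $W_a$. The square $f\to h$ factors through this last arrow.

(b) Write $f:Z\to Y$ and take a square $f\to h$. Factor the induced square $fj\to h$ through a $W_b$-map $U\to V$. By (A2), factor the induced map $U\to D\times_{D'}V$ as a $W_b$-map $U\to U'$ followed by an $F$-map $U'\to D\times_{D'}V$. Lifting $j$ against the latter gives a map $Z\to U'$. Thus $f\to h$ factors through $U'\to V$, which lies in $W_a$.

(c) Apply Lemma 2.1(3), using $W_b\circ T\subseteq W_a$.

(d) Take a square $jf\to h$. Factor the induced square $f\to h$ through a $W_b$-map $U\to V$. Factor $V\to D'$ as a $W_b$-map $V\to V'$ followed by an $F$-map, and lift $j$ against the latter. Then $jf\to h$ factors through $U\to V'$, which lies in $W_a$. ∎

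**Lemma 3.2.** *We have*
$$\mathbf C\cap\mathbf L=\mathbf J,\qquad \mathbf F\cap\mathbf L=\mathbf T,\qquad \mathbf L\subseteq\mathbf T\circ\mathbf J.$$
*A square from a $\mathbf C$-map to an $\mathbf F$-map has a lift whenever it factors through an arrow of $\mathbf T\circ\mathbf J$.*

*Proof.* For the last statement, suppose the square factors as $c\to tj\to p$. Lift $c$ against $t$, lift $j$ against $p$, and compose the two lifts.

We have $\mathbf T\subseteq\mathbf L$ by (A1), and $\mathbf J\subseteq\mathbf L$ by Lemma 3.1(d) applied to identities. Let $c\in\mathbf C\cap\mathbf L$, and let $p\in F$, with $a$ as in (A3). Any square $c\to p$ factors through a $W_a$-map, hence through a $T$-map, and so has a lift. Thus $\mathbf C\cap\mathbf L=\mathbf J$.

Factor $f\in\mathbf L$ as $tc$, with $c\in\mathbf C$ and $t\in\mathbf T$. By Lemma 3.1(a), $c\in\mathbf C\cap\mathbf L=\mathbf J$. If also $f\in\mathbf F$, the retract argument makes $f$ a retract of $t$. ∎

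## 4. The weak equivalences

From now on, *cofibrant* and *fibrant* refer to $\mathbf C$ and $\mathbf F$, and *bifibrant* means both. Following [He], a *core cofibration* is a $\mathbf C$-map with cofibrant domain. A *core fibration* is an $\mathbf F$-map with fibrant codomain.

Let $K$ be cofibrant and $X$ fibrant. Factoring the fold map and the diagonal gives a cylinder and a path object,
$$K\sqcup K\xrightarrow{(i_0,i_1)}IK\xrightarrow{\pi}K,\qquad X\xrightarrow{\sigma}X^I\xrightarrow{(e_0,e_1)}X\times X,$$
with the four maps in $\mathbf C,\mathbf T,\mathbf J,\mathbf F$ respectively. By Lemmas 3.1(a), 3.1(b) and 3.2, we have $i_0,i_1\in\mathbf J$ and $e_0,e_1\in\mathbf T$.

Suppose $H,H':IK\to X$ satisfy $Hi_0=H'i_0=f$. Lift $(H,H')$ to $X^I$, starting from $\sigma f$. Restricting along $i_1$ gives a right homotopy from $Hi_1$ to $H'i_1$.

The case $H=f\pi$ shows that a left homotopy on any cylinder yields a right homotopy on any path object. The converse is dual. So there is a single homotopy relation $\simeq$, independent of choices. The general case shows that $f\simeq g$ and $f\simeq h$ imply $g\simeq h$. Since $\simeq$ is reflexive, it is an equivalence relation. The quotient $[K,X]$ is functorial in cofibrant $K$, by right homotopies, and in fibrant $X$, by left homotopies.

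**Lemma 4.1.** *For fibrant $X$, the functor $[-,X]$ inverts $\mathbf L$-maps between cofibrant objects.*

*Proof.* For a map in $\mathbf J$, lifting against $X\to *$ gives surjectivity, and lifting against $X^I\to X\times X$ gives injectivity.

For $f:K\to N$ in $\mathbf L$, factor $(f,1):K\sqcup N\to N$ as a $\mathbf C$-map to an object $Z$, followed by $t\in\mathbf T$. By Lemmas 3.1(a) and 3.2, both $K\to Z$ and $N\to Z$ are in $\mathbf J$. Since $t$ is left inverse to $N\to Z$, it is inverted. Hence so is $f$. ∎

**Lemma 4.2.** *A homotopy equivalence between bifibrant objects lies in $\mathbf T\circ\mathbf J$.*

*Proof.* Factor it as $gj$, with $j\in\mathbf J$ and $g:Z\to N$ in $\mathbf F$. Then $Z$ is bifibrant. By Lemma 4.1 and the Yoneda lemma, $j$ is a homotopy equivalence. Hence so is $g$.

Let $s'$ be a homotopy inverse of $g$. Lifting a homotopy $gs'\simeq1$ along $g$ produces $s\simeq s'$ with $gs=1$. Choose $H:IZ\to Z$ with $Hi_0=1$ and $Hi_1=sg$. By Lemma 3.1(b), $H\in\mathbf L\subseteq\mathbf T\circ\mathbf J$. Therefore $sg=Hi_1\in\mathbf T\circ\mathbf J$.

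The squares $(1,s)$ and $(1,g)$ exhibit $g$ as a retract of $sg$. So every square from a $\mathbf C$-map to $g$ factors through $sg$, and has a lift by Lemma 3.2. Thus $g\in\mathbf T$. ∎

For each object $Y$, choose $q_Y:QY\to Y$ in $\mathbf T$ with $QY$ cofibrant.

**Proposition 4.3.** *The class $\mathbf W$ is closed under retracts and satisfies two-out-of-six. Every core cofibration in $\mathbf W$ lifts against every core fibration, and therefore lies in $\mathbf J'$.*

*Proof.* Each $f:Y\to Y'$ lifts to a map $Qf:QY\to QY'$. Two choices are joined by a map $IQY\to QY'$, obtained by lifting against $q_{Y'}$. So $Y\mapsto[QY,X]$ is a functor on $\mathcal M$ for every fibrant $X$. Let $\mathbf H$ be the class of maps inverted by all these functors. It is closed under retracts and satisfies two-out-of-six. We show that $\mathbf H=\mathbf W$.

If $f\in\mathbf L$, then $q_{Y'}Qf=fq_Y\in\mathbf L$ by Lemma 3.1(c). So $Qf\in\mathbf L$ by Lemma 3.1(a), and $f\in\mathbf H$ by Lemma 4.1. Hence $\mathbf W\subseteq\mathbf H$.

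For cofibrant $Y$, Lemma 4.1 identifies $[QY,X]$ naturally with $[Y,X]$. An $\mathbf H$-map between bifibrant objects is therefore a homotopy equivalence, and lies in $\mathbf T\circ\mathbf J\subseteq\mathbf W$. Given any $f\in\mathbf H$, map $QY$ and $QY'$ to fibrant objects by $\mathbf J$-maps, and extend $Qf$ to a map $f'$ between these. Then $f'\in\mathbf H$, so $f'\in\mathbf W$, and so $f\in\mathbf W$.

Finally, take a square from a core cofibration $K\to N$ in $\mathbf W$ to a core fibration $E\to B$. Use $(\mathbf J,\mathbf F)$ to factor
$$K\to K'\to E,\qquad K'\sqcup_KN\to N'\to B.$$
The maps $K\to K'$ and $N\to N'$ are in $\mathbf J$. So $K'\to N'$ is a $\mathbf W$-map between bifibrant objects, and it lies in $\mathbf T\circ\mathbf J$. Our square factors through it, and Lemma 3.2 gives a lift. ∎

## 5. The fibrations

**Lemma 5.1.** *Every core fibration lies in $\mathbf F'$, and $\mathbf J'\subseteq\mathbf W$. Under (RP), $\mathbf J'=\mathbf J$.*

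*Proof.* Factor a core fibration $p$ as $gj$, with $j:E\to Z$ in $\mathbf J'$ and $g\in\mathbf F'$. Then $Z$ is fibrant, so $Z\to *$ is in $\operatorname{Lw}(F)$. By Lemma 2.1(1) and base change to $*$, every map from $Z$ to an object of $\mathcal C$ factors through an $F$-fibrant object. Pulling back to that object shows that every square from $j$ to an $F$-map factors through an $F_0$-map. Hence $j\in\mathbf J$, and $p$ is a retract of $g$.

Next let $j:X\to Y$ be in $\mathbf J'$. Choose $Y\to Y'$ in $\mathbf J$ with $Y'$ fibrant. Factor $X\to Y'$ as a $\mathbf J$-map $X\to X'$ followed by a core fibration. By the first paragraph, there is a lift $Y\to X'$. Two-out-of-six for $X\to Y\to X'\to Y'$ gives $j\in\mathbf W$.

Now assume (RP), and take a square $j\to p$ with $p:E\to B$ in $F$. Choose $a$ for $p$ as in (A3), and let $b$ refine $a$. By (A2), there is a square from $p$ to an $F_0$-map $E'\to B'$ whose two components lie in $W_b$. By (RP) and (A1), the map $w:E\to B\times_{B'}E'$ lies in $W_a$. Lifting $j$ against $E'\to B'$ factors our square as $j\to w\to p$. By (A3), it factors through a $T$-map, so it has a lift. ∎

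**Lemma 5.2.** *For $p:E\to B$ in $\mathbf F'$, the following are equivalent:*

1. *$p\in\mathbf W$;*
2. *$pq_E\in\mathbf T$;*
3. *$p$ has the right lifting property against core cofibrations.*

*Proof.* Write $pq_E=tc$, with $t\in\mathbf T$ and $c$ a core cofibration. Under (1), $c\in\mathbf J'$ by Proposition 4.3, so $c$ lifts against $pq_E\in\mathbf F'$. Under (3), $c$ lifts against both $p$ and $q_E$, hence against $pq_E$. In either case $pq_E$ is a retract of $t$, which gives (2).

Two-out-of-three shows that (2) implies (1). For (3), take a square from a core cofibration $K\to N$ to $p$. Lift $K\to E$ to $QE$, and then lift against $pq_E$. ∎

**Lemma 5.3.** *If every map lies in $\mathbf W\circ\mathbf C'$, then $(\mathbf C',\mathbf W,\mathbf F')$ is a model structure with trivial cofibrations $\mathbf J'$.*

*Proof.* All three classes are closed under retracts, and $\mathbf J'\subseteq\mathbf C'\cap\mathbf W$. The system $(\mathbf J',\mathbf F')$ factors any $\mathbf W$-map as a $\mathbf J'$-map followed by a map in $\mathbf F'\cap\mathbf W$. With the hypothesis, this factors every map as a $\mathbf C'$-map followed by a map in $\mathbf F'\cap\mathbf W$. With the retract argument, it gives $\mathbf C'\cap\mathbf W=\mathbf J'$. The remaining axioms follow from Lemma 2.3 and the definition of $\mathbf C'$. ∎

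## 6. The remaining factorization

**Lemma 6.1.** *Under (LP), $\mathbf F'\cap\mathbf W=\mathbf T$. Consequently $\mathbf C'=\mathbf C$, and every map lies in $\mathbf W\circ\mathbf C'$.*

*Proof.* Let $p:E\to B$ be in $\mathbf F'\cap\mathbf W$ and put $q=q_E$. Then $q$ and $pq$ are in $\operatorname{Lw}(T)$. By Lemma 3.2, it suffices to prove that $p\in\mathbf L$.

Fix $a$, let $b$ refine $a$, and take a square $p\to h$ with $h:D\to D'$ in $\mathcal C$. Factor the induced square $pq\to h$ through a $T$-map $U_1\to B_1$. Then factor the resulting square
$$q\longrightarrow(U_1\to D\times_{D'}B_1)$$
through a $T$-map $U_2\to E_2$.

Use (LP) at $b$ to factor $U_2\to U_1$ as $U_2\to U'\to U_1$, and put $E'=U'\sqcup_{U_2}E_2$. There is an induced map $E'\to D\times_{D'}B_1$, and $p\to h$ factors through $E'\to B_1$. The map $U'\to E'$ lies in $W_b$, and $U'\to B_1$ lies in $T$. Hence $E'\to B_1$ lies in $W_a$. ∎

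**Proposition 6.2.** *Under (S), every map lies in $\mathbf W\circ\mathbf C'$.*

*Proof.* Let $\mathcal N$ be the class of alternating towers, regarded as arrows of $\mathcal M$, and put $\mathbf K=\operatorname{llp}(\mathcal N)$. Constant towers on $T$-maps are alternating, so $\mathbf K\subseteq\mathbf C$.

*Step 1: every $\mathcal N$-cocell map lies in $\mathbf W$.*

Call $q$ a *witness* for $g$ if both $q$ and $gq$ lie in $\operatorname{Lw}(T)$. A map with a witness lies in $\mathbf W$. Members of $\mathcal N$ have witnesses, because the even and the odd integers are both cofinal. Witnesses are preserved by base change.

It remains to treat a continuous inverse system $(Z_\alpha)$ in which each $Z_{\alpha+1}\to Z_\alpha$ has a witness $V_\alpha\to Z_{\alpha+1}$. Define compatible maps $U_\alpha\to Z_\alpha$ by
$$U_0=Z_0,\qquad U_{\alpha+1}=U_\alpha\times_{Z_\alpha}V_\alpha\to V_\alpha\to Z_{\alpha+1},$$
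taking limits at limit ordinals. By Lemma 2.1, $\operatorname{Lw}(T)$ is closed under base change, composition and cofiltered limits. Induction shows that both $U_\alpha\to Z_\alpha$ and $U_\alpha\to Z_0$ lie in $\operatorname{Lw}(T)$. So $Z_\alpha\to Z_0$ has a witness.

*Step 2: every map lies in $\mathbf W\circ\mathbf K$.*

Write $f=\lim f_s$ over a directed set. Given a square from $f$ to a tower $(p_n)$, we can inductively choose $s_0\le s_1\le\cdots$ so that the square is represented by a level map $(f_{s_n})\to(p_n)$. There is only a set of such sequences. So (S) gives solution sets for $\mathcal N$ in $\mathcal M$. Now apply Lemma 2.2 and Step 1.

*Step 3: $\mathbf K\cap\mathbf W\subseteq\mathbf J'$.*

Let $k\in\mathbf K\cap\mathbf W$. We must find a lift in any square $k\to p_0$, where $p_0:E_0\to B_0$ is in $F_0$. Factor $k=pj$, with $j\in\mathbf J'$ and $p:E\to B$ in $\mathbf F'\cap\mathbf W$. Lifting $j$ against $p_0$ factors the square through $p$. By Lemma 5.2, $p$ has a witness $q:U\to E$.

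We construct a tower of composable pairs
$$U_n\xrightarrow{q_n}E_n\xrightarrow{p_n}B_n$$
in $\mathcal C$, receiving compatible maps from $U\to E\to B$. Start with the given $p_0$ and with $q_0=1_{E_0}$.

- If $n+1$ is odd, factor the square $pq\to p_nq_n$ through a $T$-map $U_{n+1}\to B_{n+1}$. Put $E_{n+1}=E_n\times_{B_n}B_{n+1}$.
- If $n+1$ is even, factor the square $q\to q_n$ through a $T$-map $U_{n+1}\to E_{n+1}$. Put $B_{n+1}=B_n$.

In both cases the remaining maps are the induced ones. The tower $(p_n)$ is alternating, and $k\to p_0$ factors through it. Since $k\in\mathbf K$, a lift exists.

*Step 4: $\mathbf K\subseteq\mathbf C'$.*

Take a square from $k:X\to Y$ in $\mathbf K$ to $p:E\to B$ in $\mathbf F'\cap\mathbf W$. By Step 2, factor the induced map as
$$E\sqcup_XY\to Z\to B,$$
with the first map in $\mathbf K$ and the second in $\mathbf W$. The map $E\to Z$ lies in $\mathbf K$, because $\mathbf K$ is closed under cobase change and composition. It lies in $\mathbf W$ by two-out-of-three.

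By Step 3, $E\to Z$ lifts against $p$. This gives a retraction $Z\to E$ over $B$. The composite $Y\to Z\to E$ is the required lift.

Steps 2 and 4 prove the proposition. ∎

**Proof of Theorem A.** The model structure exists by Lemma 5.3, together with Lemma 6.1 or Proposition 6.2.

For (1), we have $\mathbf F'\subseteq\mathbf F$. We also have $\mathbf C'\subseteq\mathbf C$, because $\mathbf T\subseteq\mathbf F'\cap\mathbf W$. Core fibrations lie in $\mathbf F'$ by Lemma 5.1, and core cofibrations lie in $\mathbf C'$ by Lemma 5.2.

Part (2) follows from Lemmas 5.1 and 6.1.

For (3), the weak equivalences of such a model structure are $\mathbf T\circ\mathbf J$. This class lies between $\mathbf L$ and $\mathbf W$ and satisfies two-out-of-three, so it equals $\mathbf W$. Then $\mathbf J\subseteq\mathbf J'\subseteq\mathbf C\cap\mathbf W=\mathbf J$. Hence $\mathbf F'=\mathbf F$ and $\mathbf C'=\mathbf C$. ∎

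## 7. Proof of Corollary B

### Filtered model structures

A filtered model structure is defined on a complete and cocomplete category and indexed by a directed set $A$. Put $T_a=\operatorname{rlp}(C_a)$ and $J_a=\operatorname{llp}(F_a)$. Its axioms [FI, 4.1–4.6] give the following.

- The classes $C_a$ and $W_a$ decrease with $a$, while $T_a$ and $F_a$ increase.
- The pairs $(C_a,T_a)$ and $(J_a,F_a)$ are weak factorization systems.
- $T_a\subseteq W_a\cap F_a$ and $J_a\subseteq W_a\cap C_a$.
- The refinement property in (A1) holds.
- $W_a\subseteq\bigcup_{b\ge a}T_b\circ J_b$.

Put $T=\bigcup T_a$ and $F=\bigcup F_a$. Directedness gives the required closure properties and the inclusion $T\subseteq W_a$. Axiom (A2) is immediate.

For (A3), let $p\in F_a$ and $w\in W_a$. Write $w=tj$, with $t\in T$ and $j\in J_a$. Lifting $j$ against $p$ factors any square $w\to p$ through $t$.

For (A4), factor a given arrow $f$ as $t_ac_a$ using $(C_a,T_a)$. By lifting, every square from $f$ to a $T_a$-map factors through $f\to t_a$. So these squares form a solution set for $T$. The same argument works for $F$.

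The classes $\mathbf C$ and $\mathbf F$ are the cofibrations and fibrations of [FI]. This follows from the proofs of [FI, Lemmas 5.7–5.10], which do not use properness. Theorem A(3) therefore gives agreement with [FI] in the proper case.

The left properness axiom says that cobase changes of $W_a$-maps along $C_a$-maps lie in $W_a$. It implies (LP).

### Tameness implies (S)

Let $\mathcal D$ be the category of towers $G=(U_n\to E_n\to B_n)$ of composable pairs. Let $m_n(G)$ be $U_n\to E_n$ for even $n$, and $U_n\to B_n$ for odd $n$. Fix a sequence $a_0\le a_1\le\cdots$, and call $G$ *good* if $m_n(G)\in T_{a_n}$ for all $n$.

Every alternating tower comes from a good $G$ for some sequence, and there is only a set of sequences. It therefore suffices to show that each $G$ has a map to a good object through which all its maps to good objects factor. For a tower of arrows $X_n\to Y_n$, we then apply this to $G=(\varnothing\to X_n\to Y_n)$.

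*Case (i).* The functor $m_n$ has a left adjoint $\ell_n$. For $i:K\to N$, the tower $\ell_n(i)$ is initial above level $n$. At levels up to $n$, it is $K\to N=N$ if $n$ is even, and $K=K\to N$ if $n$ is odd. The good objects are exactly those injective with respect to the set of maps
$$\ell_n(i)\to\ell_n(1_N),\qquad n\ge0,\quad i\in I_{a_n}.$$

The components at level $k$ of all these maps lie in $C_{a_k}$. The smallness assumption therefore makes each $\ell_n(i)$ small relative to the resulting cell complexes. The small object argument gives a relative cell complex $G\to G'$ with $G'$ good. Every map from $G$ to a good object extends over it.

*Cases (ii) and (iii).* Write the functorial factorization of $m_n(G)$ for $(C_{a_n},T_{a_n})$ as $\rho_n\lambda_n$. Then $G$ is good exactly when there are maps $r_n$ with
$$r_n\lambda_n=1,\qquad m_n(G)r_n=\rho_n.$$
Let $\mathcal A$ be the category of objects $G$ equipped with such maps. The forgetful functor $\mathcal A\to\mathcal D$ creates limits. The category $\mathcal A$ is built from $\mathcal D$ by inserters and equifiers, and these constructions preserve accessibility [AR, 2.72, 2.76].

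In case (ii), $\mathcal A$ is accessible and complete, hence locally presentable. The forgetful functor is accessible and preserves limits, so it has a left adjoint.

In case (iii), $\mathcal A^{op}$ is accessible and cocomplete, hence locally presentable. The functor $\mathcal A^{op}\to\mathcal D^{op}$ preserves colimits, so it has a right adjoint. Again the forgetful functor has a left adjoint.

In both cases, the unit of the adjunction is the required map.

### Simplicial structures

As in [FI, Thm. 5.16], it suffices to check the pushout-product axiom for an inclusion $k$ of finite simplicial sets. By [FI, 4.13], pullback-power with $k$ preserves $F$ and $T$, and it takes $F$ into $T$ if $k$ is a weak equivalence. It follows that it also preserves $F_0$.

By adjunction, pushout-product with $k$ preserves $\mathbf J'$ and $\mathbf C$, and hence core cofibrations. Lemma 5.2 then shows that pullback-power preserves $\mathbf F'\cap\mathbf W$. So pushout-product preserves $\mathbf C'$. If $k$ is a weak equivalence, pushout-product takes $\mathbf C'\subseteq\mathbf C$ into $\mathbf J\subseteq\mathbf J'$. This completes part (1).

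### Model categories

A model category is a filtered model structure with $A$ a point. For part (2), only the comparison with $\operatorname{Pro}(\mathcal C_\infty)$ remains. The argument follows the outline of [BHH].

We use three standard facts about the $\infty$-category of a model category. Simplicial resolutions compute its mapping spaces [DK]. Limits of Reedy fibrant inverse diagrams compute its limits [Ci, Ch. 7]. Every diagram in it indexed by a small ordinary category lifts, up to equivalence, to the model category [Ci, Thm. 7.9.8].

The inclusion $\mathcal C\to\mathcal M$ preserves weak equivalences, finite limits, and fibrations between fibrant objects. It therefore preserves simplicial resolutions, and Reedy fibrant diagrams over cofinite directed sets.

A levelwise cofibrant $X=(X_s)$ is cofibrant in $\mathcal M$. For a simplicial resolution $Z_\bullet$ in $\mathcal C$, we have
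$$\operatorname{Hom}(X,Z_\bullet)=\operatorname{colim}_s\operatorname{Hom}(X_s,Z_\bullet).$$
Taking $X$ constant shows that $\mathcal C_\infty\to\mathcal M_\infty$ is fully faithful. For any $X$ indexed by a cofinite directed set, Reedy cofibrant and Reedy fibrant replacement now show, respectively, that the canonical maps
$$\operatorname{colim}_s\operatorname{Map}(X_s,Z)\to\operatorname{Map}(X,Z)\quad(Z\in\mathcal C),\qquad X\to\lim\nolimits^{\mathcal M_\infty}_sX_s$$
are equivalences.

By the first equivalence, $X\mapsto\operatorname{Map}(X,-)|_{\mathcal C_\infty}$ defines a functor $\mathcal M_\infty\to\operatorname{Pro}(\mathcal C_\infty)$ sending $X$ to the formal limit of the $X_s$. By the Yoneda lemma, it is an equivalence on mapping spaces into constant objects. By the second equivalence, it is fully faithful. It is essentially surjective because every object of $\operatorname{Pro}(\mathcal C_\infty)$ can be indexed by a cofinite directed set, and then lifted to $\mathcal C$.

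### Weak fibration categories

A weak fibration category has finite limits and subcategories $F,W$ containing the isomorphisms. The class $W$ satisfies two-out-of-three, both $F$ and $T=F\cap W$ are stable under base change, and every map lies in $F\circ W$.

Take $A$ to be a point. Axioms (A1) and (A2) are immediate, and essential smallness gives (A4) and (S). For (A3), take a square from $U\to V$ in $W$ to $E\to B$ in $F$. Factor $U\to V\times_BE$ as a $W$-map $U\to E'$ followed by an $F$-map. The square factors through $E'\to V$, which lies in $T$. This proves part (3). ∎

## 8. Proof of Theorem C

### Groups and abelianization

On the category of groups, let $W$ consist of the homomorphisms that induce isomorphisms on abelianizations. Let every map be a cofibration, and put $F=\operatorname{rlp}(W)$. Then $F\cap W$ consists of the isomorphisms.

To obtain a model structure, we only need to factor each $f:G\to H$ as a $W$-map followed by an $F$-map. This is a special case of [CHK], and we give a direct proof.

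Put $P=G^{ab}\times_{H^{ab}}H$. Consider the subgroups $S\le P$ that contain the image of $G$ and for which $G^{ab}\to S^{ab}$ is onto. The subgroup $Z$ that they generate is again one of them. Projection to $G^{ab}$ gives a left inverse of $G^{ab}\to Z^{ab}$. Hence $G\to Z$ lies in $W$.

Take a square from $U\to V$ in $W$ to $Z\to H$. The isomorphism $U^{ab}\cong V^{ab}$ extends $U\to P$ to a map $V\to P$ over $H$. The subgroup generated by $Z$ and the image of $V$ is one of the subgroups $S$, so it equals $Z$. This gives a lift, and $Z\to H$ lies in $F$.

The model category just constructed is left proper, because abelianization preserves pushouts.

Let $\Gamma$ be a free group of rank two. Choose an injective endomorphism $\varphi$ with image in $[\Gamma,\Gamma]$. Let $G$ be the tower
$$\cdots\xrightarrow{\varphi}\Gamma\xrightarrow{\varphi}\Gamma,$$
of the kind familiar from the Case–Chamberlin continuum. The tower $G^{ab}$ is isomorphic to the trivial pro-group $1$. So $G\to1$ is isomorphic to the levelwise $W$-map $G\to G^{ab}$, and it lies in $\mathbf L$. The composite $1\to G\to1$ also lies in $\mathbf L$.

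Suppose that $1\to G$ lay in $\mathbf L$. The projection $(1\to G)\to(1\to\Gamma)$ would then factor through some $w:U\to V$ in $W$. The map $V\to\Gamma$ kills $w(U)$, so it factors through the perfect group $V/\langle\!\langle w(U)\rangle\!\rangle$. Free groups have no nontrivial perfect subgroups. Hence the projection $G\to\Gamma$ is trivial, which means that some power of $\varphi$ is trivial. This contradicts injectivity.

Thus $\mathbf L$ fails two-out-of-three. Here $\mathbf C$ consists of all maps. A model structure with cofibrations $\mathbf C$ and fibrations $\mathbf F$ would therefore have weak equivalences $\mathbf J=\mathbf L$, so none exists.

The same argument applies to the ind-group $G=(\Gamma\xrightarrow{\varphi}\Gamma\xrightarrow{\varphi}\cdots)$. Again $G\to1$ is essentially levelwise in $W$. If $1\to G$ were too, some power of $\varphi$ would factor through a perfect group. So two-out-of-three fails for the opposite model category, which is right proper.

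Finally, countable groups are closed under finite limits and the factorizations above. They form an essentially small weak fibration category containing the same counterexample. This proves part (1).

### A lattice

Let $\widehat\Lambda$ consist of a least element $\bot$ and certain pairs $(k,i)$, ordered componentwise. We allow $k\in\{-\infty\}\cup\mathbb Z_{\le0}$ and $i\in\{0,1,2\}$. We require $i\ne0$ when $k$ is even and $i\ne2$ when $k$ is odd, with no restriction at $-\infty$. Obtain $\Lambda$ by deleting the three elements with $k=-\infty$.

The poset $\Lambda$ is a complete lattice with top $(0,2)$. Indeed, a nonempty set of pairs has meet $\bot$ if its first coordinates are unbounded. Otherwise its meet is the componentwise minimum, except that $(k,0)$ with $k$ even is replaced by $(k-1,0)$.

In an inverse system of pairs, $i$ is eventually constant, and $k$ is either eventually constant or tends to $-\infty$. It follows that pro-$\Lambda\simeq\widehat\Lambda$.

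Call $i$ the *row* of $(k,i)$, and assign row $1$ to $\bot$. In either poset, declare an arrow $x\le y$ to be:

- a weak equivalence if $x=y$, or if $x$ and $y$ have the same first coordinate;
- a cofibration unless $x$ has row at most $1$ and $y$ has row $2$;
- a fibration unless $x$ has row $0$ and $y$ has row at least $1$.

Two-out-of-three and the retract axiom are clear. The nonidentity trivial fibrations are the arrows $(k,1)\le(k,2)$. The nonidentity trivial cofibrations are the arrows $(k,0)\le(k,1)$.

If $x\le y$ is a cofibration with $x\le(k,1)$ and $y\le(k,2)$, then $y\le(k,1)$. If $x\le y$ is a fibration with $(k,0)\le x$ and $(k,1)\le y$, then $(k,1)\le x$. These are the lifting axioms.

A non-cofibration $x\le(k,2)$ has the required factorization through $(k,1)$, and so does a non-fibration $(k,0)\le y$. Thus both posets are model categories.

We now identify the structure on $\widehat\Lambda=$ pro-$\Lambda$. Its cofibrations lift against $T$, while no other arrow lifts against $(0,1)\le(0,2)$. So its cofibrations are $\mathbf C$. Its trivial cofibrations lift against $F$, and hence lie in $\mathbf J$. Conversely, $\mathbf J=\mathbf C\cap\mathbf L$, and every map in $\mathbf L$ is a weak equivalence of $\widehat\Lambda$. So its trivial cofibrations are $\mathbf J$ and its fibrations are $\mathbf F$.

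The arrow $(-\infty,0)\le(-\infty,2)$ is a weak equivalence. Any level representation of it eventually goes from row $0$ to row $2$, and no such arrow is a weak equivalence in $\Lambda$. It therefore does not lie in $\mathbf L$. This proves part (2). ∎
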